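\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dto}{\xrightarrow[N\to\infty]{\mathrm{d}}}
\newcommand{\Tc}{T_{\mathrm{core}}}

\begin{document}

\title[Arcsine law via two random walks]{Arcsine law for random dynamics with a core via two random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nakamura, Nakano, Toyokawa and Yano \cite{NNTY} proved a generalized arcsine law for random iterations of two interval maps which have a core random dynamics. Their proof applies a theorem of Thaler and Zweim\"uller to a skew-product preserving an infinite measure. We give a short proof which needs no infinite ergodic theory. The numbers of steps that the core dynamics takes from its two ends are exactly the running maxima of two independent simple random walks, evaluated at the two occupation times. Birkhoff's theorem fixes the ratio of these numbers, and the limit law then comes from the rotation invariance of a planar Gaussian vector. No hypothesis is added, and an interchange of left and right in the original statement is corrected.
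\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the way in which an intermittent random orbit divides its time between the two ends of an interval. For an expanding interval map with indifferent fixed points at $0$ and $1$, a typical orbit makes long stays near these points, separated by short bursts. Thaler \cite{Thaler2002} showed for a class of such maps that the fraction of time spent near one endpoint converges in distribution to one of Lamperti's generalized arcsine laws \cite{Lamperti1958}. Thaler and Zweim\"uller \cite{TZ2006} turned this into an abstract criterion for transformations preserving an infinite measure. See \cite{SY2019} for a multi-ray version and \cite{Sera2020} for a functional version.

Random iterations can behave in the same way when the endpoints are indifferent only in average. Gharaei and Homburg \cite{GH2017} proved on-off intermittency for random diffeomorphisms of this kind, and Hata and Yano \cite{HY} obtained the arcsine law for a pair of piecewise linear maps with a common Markov partition. Nakamura, Nakano, Toyokawa and Yano \cite{NNTY} then dispensed with the Markov partition by introducing core random dynamics. Their proof, the only one of their theorem that we know of, constructs an infinite invariant measure and shows that the skew-product is conservative and ergodic. It then computes iterates of the Perron--Frobenius operator, finds the wandering rates by Karamata's Tauberian theorem, and invokes the criterion of \cite{TZ2006}.

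Here we replace all of these steps by one pathwise identity (Lemma \ref{lem:key}) and one monotonicity argument (Section \ref{s:proof}). Apart from basic facts on conditional expectation and convergence in distribution, we use only the reflection principle, the central limit theorem for coin tossing, and Birkhoff's theorem on a probability space.

Several of the ideas have a history. That the orbit moves like a simple random walk outside the core is already used in \cite{HY,NNTY}. Studying an occupation time by comparing independent positive and negative parts of a path at a common local time is the idea behind Williams' formula \cite{Williams1969}; see \cite{Watanabe1995,VY2012} for diffusions. Such excursion methods were brought to infinite ergodic theory in \cite{SY2019,Sera2020}, where they are combined with double Laplace transforms or with a stable functional limit theorem. Lemma \ref{lem:key} is a discrete relative of the construction of skew Brownian motion from independent processes run on separate clocks \cite{BBKM2000,BZZ2022}, with L\'evy's running maximum as the local time. Drawing the moves of a Markov chain from lists prepared in advance is also a standard device (cf.~\cite{Wilson1996}). Finally, when the core dynamics lives on a finite set, the model is a random walk with a finite membrane, for which convergence to skew Brownian motion is known \cite{HS1981,PP2023}. Our observation is that, with the right choice of lists, an arbitrary core enters only through two ergodic averages, so that no transform and no limit theorem for processes is needed.

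\subsection{Main result: the generalized arcsine law}

Fix $c\in(0,\frac12]$ and put
\[
I_1^-=[\tfrac c2,c),\quad I_0=[c,1-c),\quad I_1^+=[1-c,1-\tfrac c2),\quad Y=I_1^-\cup I_0\cup I_1^+ .
\]
Given measurable maps $g_0:I_0\cup I_1^+\to Y$ and $g_1:I_1^-\cup I_0\to Y$, define $f_0,f_1:[0,1]\to[0,1]$ by
\[
f_0(x)=\begin{cases}
\frac x2 & x\in[0,c)\\
g_0(x) & x\in I_0\cup I_1^+\\
2x-1 & x\in[1-\frac c2,1]
\end{cases},
\qquad
f_1(x)=\begin{cases}
2x & x\in[0,\frac c2)\\
g_1(x) & x\in I_1^-\cup I_0\\
\frac{x+1}2 & x\in[1-c,1]
\end{cases}.
\]
This includes the setting of \cite{NNTY}, where $g_0$ and $g_1$ take values in certain subintervals of $Y$. For $j=0,1$, define $h_j:Y\to Y$ by
\[
h_j=g_1\ \text{ on } I_1^-,\qquad h_j=g_j\ \text{ on } I_0,\qquad h_j=g_0\ \text{ on } I_1^+ .
\]

\begin{definition}[\cite{NNTY}]\label{def:1}
Let $T_1,T_2,\dots$ be independent random maps, each equal to $f_0$ or $f_1$ with probability $\frac12$. Set $T^{(0)}=\mathrm{id}$ and $T^{(n)}=T_n\circ\dots\circ T_1$. The same construction with $h_0,h_1$ gives the \emph{core random dynamics} $\{\Tc^{(n)}\}$ of $\{T^{(n)}\}$.

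A probability measure $\nu$ on $Y$ is \emph{$\Tc$-invariant} if $\nu=\frac12(\nu\circ h_0^{-1}+\nu\circ h_1^{-1})$. It is \emph{annealed metrically transitive} if, whenever $A,B\subset Y$ are Borel sets with $\nu(A)\nu(B)>0$, we have $\mathbb E\big[\nu\big((\Tc^{(n)})^{-1}A\cap B\big)\big]>0$ for some $n\ge0$.
\end{definition}

For $b>0$, the generalized arcsine law with parameter $b$ has the density
\[
\rho_b(x)=\frac1{\pi\sqrt{x(1-x)}}\cdot\frac{b}{b^2x+(1-x)}\qquad(0<x<1).
\]
One checks by differentiation that its distribution function is
\begin{equation}\label{eq:F}
F_b(a)=\frac2\pi\arctan\left(b\sqrt{\frac a{1-a}}\right)\qquad(0<a<1).
\end{equation}
In particular, $F_{1/b}(1-a)=1-F_b(a)$.

We prove the main theorem of \cite{NNTY} in the following form, where $\mathrm d$ indicates convergence in distribution.

\begin{theorem}\label{thm:main}
Let $\nu$ be an annealed metrically transitive $\Tc$-invariant probability measure with $\nu(I_1^-)\nu(I_1^+)>0$, and set
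\[
\beta=\frac{\nu(I_1^-)}{\nu(I_1^-)+\nu(I_1^+)},\qquad b=\frac{1-\beta}{\beta}=\frac{\nu(I_1^+)}{\nu(I_1^-)} .
\]
Let $\Theta$ be a $Y$-valued random variable, independent of $\{T_n\}$, whose law is absolutely continuous with respect to $\nu$. Then
\begin{equation}\label{eq:left}
\frac1N\sum_{n=0}^{N-1}1_{\{T^{(n)}(\Theta)<\frac12\}}\dto\rho_b(x)\,dx,
\end{equation}
or equivalently,
\begin{equation}\label{eq:right}
\frac1N\sum_{n=0}^{N-1}1_{\{T^{(n)}(\Theta)\ge\frac12\}}\dto\rho_{1/b}(x)\,dx .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:side}
Theorem 1.2 of the arXiv version of \cite{NNTY} has $\rho_b$ in place of $\rho_{1/b}$ in \eqref{eq:right}. The two statements agree when $\nu(I_1^-)=\nu(I_1^+)$. Otherwise the printed one has left and right interchanged. Indeed, the Thaler--Zweim\"uller theorem as quoted there yields $\rho_b$ for the side whose weight is $\beta$, which is the left side, while the last step of the proof applies it to $[\frac12,1]$. Thus Theorem \ref{thm:main} is the statement to which the argument of \cite{NNTY} leads. Section \ref{sss:asym} shows that the case $b\ne1$ does occur.
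\end{remark}

\begin{remark}\label{rem:freq}
The measure $\nu$ is used only to show that the core orbit $\{\Tc^{(k)}(\Theta)\}$ almost surely visits $I_1^-$ and $I_1^+$ with positive, non-random limiting frequencies $p^-$ and $p^+$. Whenever this is the case, our proof gives \eqref{eq:left} and \eqref{eq:right} with $b=p^+/p^-$.
\end{remark}

\subsection{Examples}

\subsubsection{An asymmetric core}\label{sss:asym}
Take $c=\frac14$ and $g_1\equiv\frac34$, and let $g_0=\frac18$ on $I_0$ and $g_0=\frac12$ on $I_1^+$. The core dynamics sends $\frac18$ to $\frac34$, sends $\frac34$ to $\frac12$, and sends $\frac12$ to $\frac18$ or $\frac34$ with equal probabilities. Hence $\nu=\frac15\delta_{1/8}+\frac25\delta_{1/2}+\frac25\delta_{3/4}$ satisfies the hypotheses, and $b=2$. The core orbit visits $I_1^+$ twice as often as $I_1^-$. Accordingly, the probability that the full orbit spends most of its time in $[\frac12,1]$ tends to $F_2(\frac12)\approx0.70$. With $\rho_b$ in \eqref{eq:right} one would get about $0.30$.

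\subsubsection{Alternating cores}
Suppose that $c=\frac12$, $g_1(I_1^-)\subset I_1^+$ and $g_0(I_1^+)\subset I_1^-$, as is the case for the generalized Hata--Yano maps of \cite{NNTY} with $\frac18\le\delta\le\frac16$. Every core orbit then has $p^-=p^+=\frac12$. By Remark \ref{rem:freq}, the classical arcsine law holds for every initial point in $Y$.

\section{Two classical limit theorems}\label{s:classical}

We recall the two standard facts on which the proof rests (cf.~\cite[Chapter III]{Feller} and \cite[Chapter 1]{Kifer86}), together with their usual short proofs.

\begin{lemma}\label{lem:max}
Let $W$ be a simple symmetric random walk with $W(0)=0$, and put $M(t)=\max_{0\le m\le t}W(m)$ for real $t\ge0$. As $t\to\infty$, $M(t)/\sqrt t$ converges in distribution to $|\mathcal N|$, where $\mathcal N$ is standard normal, and $M(t)\to\infty$ almost surely.
\end{lemma}

\begin{proof}
Reflecting the walk after its first visit to an integer $r\ge0$ gives
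\[
\mathbb P(M(m)\ge r)=\mathbb P(W(m)\ge r)+\mathbb P(W(m)>r).
\]
The first claim now follows from the central limit theorem. It implies the second, because $M$ is nondecreasing and $|\mathcal N|>0$ almost surely.
\end{proof}

\begin{lemma}\label{lem:erg}
Let $\nu$ and the law of $\Theta$ be as in Theorem \ref{thm:main}, with $\Theta$ independent of the core maps, and put $Z_k=\Tc^{(k)}(\Theta)$. For each Borel set $E\subset Y$,
\[
\lim_{k\to\infty}\frac1k\sum_{i=0}^{k-1}1_E(Z_i)=\nu(E)\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
By absolute continuity it suffices to treat $\Theta$ with law $\nu$, so that $\{Z_k\}$ is a stationary Markov chain. Let $\Lambda$ be the upper limit of the averages, a shift-invariant function of the path. By Birkhoff's theorem, $\Lambda$ is almost surely a limit and $\mathbb E[\Lambda]=\nu(E)$. It remains to see that $\Lambda$ is constant.

Let $u(y)$ be the mean of $\Lambda$ for the chain started at $y$. The Markov property gives $u(Z_k)=\mathbb E[\Lambda\mid Z_0,\dots,Z_k]$, which tends to $\Lambda$ in $L^1$. By stationarity $\mathbb E|\Lambda-u(Z_k)|$ does not depend on $k$, so $\Lambda=u(Z_k)$ almost surely for every $k$. Hence, for $s\in\mathbb R$, the sets $A=\{u>s\}$ and $B=\{u\le s\}$ satisfy
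\[
\mathbb E\big[\nu\big((\Tc^{(k)})^{-1}A\cap B\big)\big]=\mathbb P(Z_0\in B,\ Z_k\in A)=0\qquad(k\ge0).
\]
Transitivity forces $\nu(A)\nu(B)=0$ for every $s$, so $\Lambda=u(Z_0)$ is almost surely constant.
\end{proof}

\section{Random walk representation}\label{s:walks}

In this section we realize the orbit, the core orbit and two independent random walks on one probability space. Divide $[0,1]$ into
\[
J^-=[0,c),\qquad J^0=I_0,\qquad J^+=[1-c,1].
\]
Give each region $J^\sigma$, $\sigma\in\{-,0,+\}$, its own list $\omega^\sigma=(\omega^\sigma_1,\omega^\sigma_2,\dots)$ of fair digits in $\{0,1\}$, all the digits being independent of each other and of $\Theta$. Put $X_0=\Theta$. When $X_n\in J^\sigma$, read the first unread digit $j$ of $\omega^\sigma$ and put $X_{n+1}=f_j(X_n)$. Define $Z_0=\Theta,Z_1,Z_2,\dots$ by the same rule with $h_j$ in place of $f_j$, reading the same lists again from the beginning.

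Given $\Theta=y$, a word $(j_1,\dots,j_n)$ determines the points $y,f_{j_1}(y),\dots$, and hence the $n$ distinct places in the lists from which it would be read. So the first $n$ digits read by $X$ form this word with probability $2^{-n}$. Therefore $\{X_n\}$ has the law of $\{T^{(n)}(\Theta)\}$, and likewise $\{Z_k\}$ has the law of $\{\Tc^{(k)}(\Theta)\}$.

The two outer lists define independent simple symmetric random walks
\[
W^-(m)=\sum_{i=1}^m(2\omega_i^--1),\qquad W^+(m)=\sum_{i=1}^m(1-2\omega_i^+),
\]
whose running maxima we denote by $M^-$ and $M^+$ as in Lemma \ref{lem:max}. We also set
\[
S_N^\sigma=\#\{0\le n<N:X_n\in J^\sigma\},\qquad L^\sigma(k)=\#\{0\le i<k:Z_i\in J^\sigma\},
\]
so that $X$ reads exactly $S_N^\sigma$ digits of $\omega^\sigma$ in its first $N$ steps. Call a step of $X$ a \emph{core step} if it uses one of the branches $g_0$, $g_1$. That is, it starts in $I_0$, or in $I_1^-$ with digit $1$, or in $I_1^+$ with digit $0$. Let $K_N$ be the number of core steps among the first $N$ steps. Note that $S_N^0\le K_N$.

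\begin{lemma}\label{lem:key}
Almost surely, $K_N\to\infty$ and
\begin{equation}\label{eq:key}
M^-(S_N^-)=L^-(K_N),\qquad M^+(S_N^+)=L^+(K_N)\qquad\text{for all }N\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:max} we may assume that both walks are unbounded above. Let $t_k=\inf\{N:K_N=k\}$. We show by induction on $k$ that $t_k<\infty$ and that, for $N=t_k$,
\begin{equation}\label{eq:ind}
X_N=Z_k,\qquad S_N^0=L^0(k),\qquad W^\pm(S_N^\pm)=M^\pm(S_N^\pm)=L^\pm(k).
\end{equation}
This is clear for $k=0$. Assume it for $k$, and write $y=Z_k$.

If $y\in I_0$, the next step is a core step. Both $X$ and $Z$ read the digit $j=\omega^0_{L^0(k)+1}$ and move to $g_j(y)$, so \eqref{eq:ind} holds for $k+1$.

If $y\in I_1^-$, then until its next core step $X$ moves among the points $2^{-d}y\in J^-$, $d=0,1,2,\dots$, and reads only the list $\omega^-$. Compare $d$ with the gap $M^-(S_N^-)-W^-(S_N^-)$. They are both zero at time $t_k$, and they stay equal:
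\begin{itemize}
\item a digit $0$ raises both by one;
\item a digit $1$ lowers both by one, if they are positive.
\end{itemize}
Neither move is a core step, and neither changes $M^-$. The remaining possibility is a digit $1$ when both are zero. This is a core step, to $g_1(y)=Z_{k+1}$, and it raises $W^-$ and $M^-$ to $L^-(k)+1=L^-(k+1)$. It eventually occurs because $W^-$ is unbounded above. So $t_{k+1}<\infty$ and \eqref{eq:ind} holds for $k+1$.

The case $y\in I_1^+$ is the same, with the points $1-2^{-d}(1-y)\in J^+$, the walk $W^+$, and the roles of the two digits exchanged.

This completes the induction. In each case $M^\pm(S_N^\pm)$ keeps the value $L^\pm(k)$ for $t_k\le N<t_{k+1}$, which is \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{Balance of the two maxima}
By Lemma \ref{lem:erg}, $L^\pm(k)/k\to\nu(I_1^\pm)$ almost surely. Since $b\,\nu(I_1^-)=\nu(I_1^+)$, Lemma \ref{lem:key} shows that almost surely
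\[
D_N:=b\,M^-(S_N^-)-M^+(S_N^+)=b\,L^-(K_N)-L^+(K_N)=o(K_N),
\]
and that almost surely, for all large $N$,
\[
\tfrac12\nu(I_1^-)K_N\le L^-(K_N)=M^-(S_N^-)\le M^-(N).
\]
The latter bound and Lemma \ref{lem:max} imply that $K_N/\sqrt N$ is bounded in probability. Consequently,
\begin{equation}\label{eq:small}
D_N/\sqrt N\to0\ \text{ in probability},\qquad \mathbb P(K_N>N^{2/3})\to0 .
\end{equation}

\subsection{The end of the proof}
Let $R_N^-=\#\{0\le n<N:X_n<\frac12\}$ and $R_N^+=N-R_N^-$. As $J^-\subset[0,\frac12)$, $J^+\subset[\frac12,1]$ and $S_N^0\le K_N$, we have
\[
R_N^\pm-K_N\le S_N^\pm\le R_N^\pm .
\]
Fix $a\in(0,1)$ and let $N$ be large. If $R_N^-\le aN$ and $K_N\le N^{2/3}$, then $S_N^-\le aN$ and $S_N^+\ge(1-a)N-N^{2/3}$. Running maxima are nondecreasing, so in this case
\[
D_N\le V_N:=b\,M^-(aN)-M^+\big((1-a)N-N^{2/3}\big).
\]
Hence
\[
\mathbb P(R_N^-\le aN)\le\mathbb P(V_N-D_N\ge0)+\mathbb P(K_N>N^{2/3}).
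\]
In $V_N$ the two independent maxima are evaluated at non-random times. So Lemma \ref{lem:max}, \eqref{eq:small} and Slutsky's lemma give
\[
\frac{V_N-D_N}{\sqrt N}\dto b\sqrt a\,|\mathcal N^-|-\sqrt{1-a}\,|\mathcal N^+|,
\]
where $\mathcal N^-$ and $\mathcal N^+$ are independent standard normal variables. The polar angle of $(|\mathcal N^-|,|\mathcal N^+|)$ is uniform on $[0,\frac\pi2]$. Thus, by \eqref{eq:F},
\[
\limsup_{N\to\infty}\mathbb P(R_N^-\le aN)\le\mathbb P\left(\frac{|\mathcal N^+|}{|\mathcal N^-|}\le b\sqrt{\frac a{1-a}}\right)=F_b(a).
\]
The same argument with the two sides exchanged, and with $(a,b,D_N)$ replaced by $(1-a,1/b,-D_N/b)$, gives
\[
\limsup_{N\to\infty}\mathbb P\big(R_N^+\le(1-a)N\big)\le F_{1/b}(1-a)=1-F_b(a).
\]
The event in the last line is $\{R_N^-\ge aN\}$. The two bounds together show that $\mathbb P(R_N^-\le aN)\to F_b(a)$ for every $a\in(0,1)$. This is \eqref{eq:left}, and \eqref{eq:right} follows from $R_N^+=N-R_N^-$. \qed

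\end{document}
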